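\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Enhancing pair production beyond the homogeneous limit with refocused chirped fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The largest electron-positron (EP) pair density that a prescribed electric field of peak strength $E_0$ and duration $T$ can produce is studied analytically. First, a train of chirped pulses is constructed in which electrostatic lenses refocus both electrons and positrons, including their spins, before each new pulse. The amplitudes then add over a whole region of phase space, and the total yield grows quadratically with the number of pulses. For $\epsilon=E_0/E_{\mathrm{cr}}\to0$ and $\epsilon^{-1}\ll mT\le\epsilon^{-3/2}$, the number density reaches $\epsilon^{3+o(1)}(mT)^2m^3$. A nonperturbative upper bound shows that this is optimal, up to the factor $\epsilon^{o(1)}$, among all purely electric fields that vary no faster than on the Compton scale. The result is then compared with homogeneous linearly polarized pulses of arbitrary chirp, including the sinusoidal chirp recently found to be the best of five families. The refocused field exceeds their yield by a factor of at least $\epsilon^{1+o(1)}mT$, which reaches $(E_{\mathrm{cr}}/E_0)^{1/2-o(1)}$. The results are asymptotic in $\epsilon$, and backreaction is neglected.
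\end{abstract}

\maketitle

\section{INTRODUCTION}

Dirac's theory of the electron \cite{Dirac} implies that the vacuum responds to external fields, and that a strong electric field can create real electron-positron (EP) pairs from it \cite{Sauter,HE,Schwinger}. The scale of this effect is the critical strength $E_{\mathrm{cr}}=m^2/e$, where $m$ and $-e$ are the electron mass and charge and $\hbar=c=1$. Available fields are much weaker \cite{Fedotov}. It is therefore important to know how many pairs a field of given subcritical strength can create, and which field creates the most.

Known ways to raise the yield include dynamical assistance \cite{Schutzhold}, frequency chirp \cite{Dumlu}, and numerical optimal control \cite{Kohlfurst,Hebenstreit,Dong}. Li, Chen, Jiang, and Li \cite{Li} compared five families of homogeneous, linearly polarized chirped pulses numerically. They found that a sinusoidal chirp performs best, with a gain of up to nine orders of magnitude over the chirp-free pulse, and traced this to spectral components above $2m$. They left open what other chirps can achieve and what spatial inhomogeneity changes. Later numerical studies have combined chirp with polarization \cite{JA1,Jangir2} and with one-dimensional spatial envelopes \cite{Chen,JA2}. These works scan families with a few parameters, while numerical optimal control locates local maxima, so neither determines the global optimum. Moreover, spatial inhomogeneity is usually regarded as a loss \cite{Gies,DS}.

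The idea closest to the present one is the time-domain multiple slit of Akkermans and Dunne \cite{AD}; see also Refs.~\cite{Kaminski,Jangir1}. A train of $K$ pulses raises the peaks of the momentum spectrum by $K^2$. However, the peaks become narrower, and the total yield does not share this gain. The reason is that the electron and positron separate after their creation. Pairs from different pulses then occupy nearly orthogonal states.

In this paper we remove this limitation by refocusing the pairs between the pulses, in the spirit of a spin echo \cite{Hahn}. Field-driven EP recollisions have been studied before as a source of secondary reactions \cite{Kuchiev,Meuren}. Here the entire wave function is returned, so that the total yield grows as $K^2$. We prove that this gives the optimal powers of field strength and duration among purely electric fields of arbitrary spatial shape. We also prove that its gain over the best homogeneous linearly polarized chirp is unbounded as $E_0/E_{\mathrm{cr}}\to0$. No numerical computation is used.

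The paper has the following structure. Section~\ref{sec:two} defines the optimization problem and derives the wave packet formula that we need. Section~\ref{sec:three} constructs the refocused field, proves its optimality, and compares it with homogeneous chirped fields. Section~\ref{sec:four} gives the conclusions and limitations.

\section{Theoretical model and method}
\label{sec:two}

We set $m=1$ and $\epsilon=E_0/E_{\mathrm{cr}}$. A field with no magnetic component can be written as $e\mathbf E=\nabla V$, and the Dirac equation is
\begin{equation}
i\partial_t\psi=H\psi,\qquad H=H_0+V(\mathbf x,t),\qquad H_0=\bm\alpha\cdot\mathbf p+\beta .
\end{equation}
The free energies are $\pm\lambda$, with $\lambda(\mathbf p)=\sqrt{1+\mathbf p^2}$. The corresponding projectors are $P_\pm=u_\pm u_\pm^\dagger$, where
\begin{equation}
u_+=\frac{1}{\sqrt{2\lambda(\lambda+1)}}\begin{pmatrix}\lambda+1\\ \bm\sigma\cdot\mathbf p\end{pmatrix},\qquad
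u_-=\frac{1}{\sqrt{2\lambda(\lambda+1)}}\begin{pmatrix}-\bm\sigma\cdot\mathbf p\\ \lambda+1\end{pmatrix}.
\end{equation}

We call a field \emph{admissible} if $V$ is smooth, is supported in $0\le t\le T$, $|\mathbf x|\le L$ for some $L$, and its space-time derivatives obey
\begin{equation}\label{eq:adm}
|\partial^\nu\nabla V|\le 3^{|\nu|}\epsilon,\qquad |\nu|\le k_0 .
\end{equation}
Here $k_0$ is a fixed, sufficiently large integer. Thus the strength never exceeds $E_0$, and frequencies and wave numbers are effectively limited to a few $m$. If $U$ is the propagator from $0$ to $T$, the number of created pairs and its density are
\begin{equation}
N=\|P_+UP_-\|_2^2,\qquad n=\frac{N}{4\pi L^3/3},
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm \cite{Ruijsenaars}. The whole ball containing the field, including the lenses, is counted in the volume.

For slowly varying potentials we use semiclassical wave packets \cite{Hagedorn,Spohn,Bolte}. We recall the derivation in the form needed below. Let $V=W(\mathbf y,\tau)$, with $\mathbf y=\epsilon\mathbf x$ and $\tau=\epsilon t$, where $W$ is smooth, compactly supported, and independent of $\epsilon$. The classical orbit, spin rotation, and action in the two bands satisfy
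\begin{equation}\label{eq:cl}
\dot{\mathbf y}=\pm\frac{\mathbf p}{\lambda},\qquad
\dot{\mathbf p}=-\nabla W,\qquad
\dot R=\frac{i\bm\sigma\cdot(\mathbf p\times\nabla W)}{2\lambda(\lambda+1)}R,\qquad
\dot{\mathcal S}=\mathbf p\cdot\dot{\mathbf y}\mp\lambda-W ,
\end{equation}
with $R(0)=1$ and $\mathcal S(0)=0$. Here dots denote $\tau$ derivatives. For an initial point $z=(\mathbf y_0,\mathbf p_0)$, let $\Phi_\pm(z)$, $R_\pm(z)$, and $\mathcal S_\pm(z)$ be the phase space point, rotation, and action at a final time $\tau_0$. A wave packet with center $z$ and profile $F$ is
\begin{equation}
\psi_z[F](\mathbf y)=\epsilon^{-3/4}F(\bm\xi)\,e^{i\mathbf p_0\cdot(\mathbf y-\mathbf y_0)/\epsilon},\qquad \bm\xi=\frac{\mathbf y-\mathbf y_0}{\sqrt\epsilon}.
\end{equation}

On $e^{i\mathcal S/\epsilon}\psi_{z(\tau)}[F]$, the operator $H-i\epsilon\partial_\tau$ acts on the profile as
\begin{equation}
(H_0(\mathbf p)\mp\lambda)+\sqrt\epsilon\,(\bm\alpha-\dot{\mathbf y})\cdot\mathbf D
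+\epsilon\Big(\tfrac12\bm\xi\cdot W''\bm\xi-i\partial_\tau\Big)+O(\epsilon^{3/2}|\bm\xi|^3),
\end{equation}
where $\mathbf D=-i\nabla_\xi$. Take $F=F_0+\sqrt\epsilon F_1+\epsilon F_2$. Since $P_\pm\bm\alpha P_\pm=\dot{\mathbf y}P_\pm$, the first two orders vanish if $F_0=P_\pm F_0$ and $F_1=\pm P_\mp\bm\alpha\cdot\mathbf DF_0/(2\lambda)$. At order $\epsilon$, the $P_\mp$ component determines $F_2$, and the $P_\pm$ component gives
\begin{equation}\label{eq:profile}
iP_\pm\dot F_0=\tfrac12\big(\bm\xi\cdot W''\bm\xi\pm\mathbf D\cdot\lambda''\mathbf D\big)F_0 .
\end{equation}
The spin equation in (\ref{eq:cl}) is the same as $\dot R=-u_\pm^\dagger\dot u_\pm R$. Hence $F_0=u_\pm R\chi\,\varphi$ solves Eq.~(\ref{eq:profile}) if $\chi$ is a constant unit spinor and the scalar $\varphi$ evolves with the quadratic Hamiltonian on the right. The residual is $O(\epsilon^{3/2})$, so Duhamel's formula gives, for the propagator $U_W$ up to $\tau_0$,
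\begin{equation}\label{eq:packet}
U_W\,\psi_z[u_\pm\chi\varphi]=e^{i\mathcal S_\pm/\epsilon}\,\psi_{\Phi_\pm(z)}[u_\pm R_\pm\chi\,\Theta_\pm\varphi]+O(\sqrt\epsilon).
\end{equation}
In each packet $u_\pm$ is evaluated at the central momentum. The error is in the $L^2$ norm, uniformly for bounded $z$ and for $\varphi$ in a bounded subset of Schwartz space. The operator $\Theta_\pm$ is the metaplectic operator of the Jacobian matrix $\Phi_\pm'(z)$, which determines it up to a sign \cite{Folland}.

\section{Analytical Results}
\label{sec:three}

We prove three statements. The first part of this section constructs the field in (I). The second part establishes its optimality (II) and the homogeneous benchmark (III).

\medskip
\noindent(I) \emph{For every $0<\delta\le1$ there are $\tau_0,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$ and $\tau_0/\epsilon\le T\le\epsilon^{-3/2}$, some admissible field gives}
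\begin{equation}\label{eq:I}
n\ge\epsilon^{3+\delta}T^2 .
\end{equation}

\noindent(II) \emph{For $\epsilon\le1/2$ and $T\ge1/\epsilon$, every admissible field gives}
\begin{equation}\label{eq:II}
n\le C\epsilon^3T^2\ln^2(1/\epsilon).
\end{equation}

\noindent(III) \emph{Let $\mathbf E=(0,0,E(t))$ be smooth, homogeneous, and supported in $[0,T]$, with $|eE|\le\epsilon$, $|e\dot E|\le\Omega\epsilon$, $\Omega\ge2$, and $1\le T\le\epsilon^{-2}$. Its pair density obeys}
\begin{equation}\label{eq:III}
n_{\mathrm{hom}}\le C\epsilon^2T\ln(\Omega T).
\end{equation}

\noindent The constants in (II) and (III) are absolute. In the proof of (I), constants may depend on $\delta$ but not on $\epsilon$ or $T$.

\subsection{Refocused chirped electric fields}

The field consists of repeated cycles. In each cycle a linearly chirped pulse creates pairs just above threshold, and a slowly varying lens then undoes their motion. The lens must work for both charges at once. It must also be very accurate, because its errors accumulate over many cycles.

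\subsubsection{Constructing the lens}

A \emph{lens of order $M$} is a smooth potential $W=O(|\mathbf y|^2)$ on an interval $[0,\tau_0]$, vanishing near both ends, such that for both signs
\begin{equation}\label{eq:order}
\Phi_\pm(z)=z+O(|z|^{M+1}),\qquad R_\pm(z)=1+O(|z|^M).
\end{equation}
We show that \emph{for every $M\ge1$ there is a compactly supported lens of order $M$ with $|\nabla W|\le1$}. The construction draws on alternating-gradient focusing \cite{CLS}, order-by-order correction of aberrations \cite{DF,WB}, and group averaging as used in dynamical decoupling \cite{VK}.

It suffices to find a $W$ that is polynomial in $\mathbf y$. A spatial cutoff equal to one near the origin does not affect Eq.~(\ref{eq:order}). Afterwards, replacing $W(\mathbf y,\tau)$ by $W(c\mathbf y,c\tau)$ only rescales lengths and times in Eq.~(\ref{eq:cl}), and gives $|\nabla W|\le1$ for small $c$.

\emph{Linear optics.} Let $W=\frac12\sum_ik_i(\tau)y_i^2$. The linearized motion is $\ddot y_i=\mp k_iy_i$. Define a cell $0\le\tau\le2$ by
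\begin{equation}
k_i(\tau)=\kappa_iw_0(\tau)+\omega_i^2w_1(\tau),\qquad k_i(\tau+1)=-k_i(\tau),\qquad 0\le\tau\le1 .
\end{equation}
Here $w_0$ and $w_1$ are smooth nonnegative bumps with disjoint supports in $(0,1)$. The bump $w_0$ is narrow and has unit integral, and $w_1=1$ on an interval $I_0$. The $\omega_i$ are small and rationally independent.

The two signs experience the two half cells in opposite order, so their transfer matrices for $(y_i,\dot y_i)$ have the same trace. In the limit where $w_0$ is a delta function and $\omega_i=0$, this trace is $2-\kappa_i^2$. By continuity, the actual trace vanishes for some $\kappa_i\in(0,2)$. A traceless $2\times2$ matrix of determinant one has square $-1$. Two cells therefore give the linear map $z\mapsto-z$ for both signs.

On one axis $i$ we may replace the two cells by four cells of $4k_i(2\tau)$. They take the same time and give $+1$ on that axis. The resulting block has as its linear map the rotation $\rho_i$ by $\pi$ about axis $i$, acting on both $\mathbf y$ and $\mathbf p$. Let $W_1$ be the sequence of six blocks
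\begin{equation}
-1,\quad-1,\quad\rho_1,\quad\rho_2,\quad\rho_1,\quad\rho_2 .
\end{equation}
Its total linear map is the identity and $R_\pm(0)=1$, so it is a lens of order one. After the third, fourth, and fifth blocks the accumulated linear maps are $\rho_1$, $\rho_3$, and $\rho_2$. We call these three instants the marked times.

We now proceed by induction. Suppose that we have a lens of order $M$ whose quadratic part begins with $W_1$ and which vanishes near the marked times. Since $\Phi_\pm$ is symplectic, its leading errors have the form
\begin{equation}
\Phi_\pm(z)=z+\{z,\mathcal A_\pm\}+O(|z|^{M+2}),\qquad
R_\pm(z)=1+i\bm\sigma\cdot\mathbf b_\pm(z)+O(|z|^{M+1}).
\end{equation}
The braces denote the Poisson bracket, and $\mathcal A_\pm$ and $\mathbf b_\pm$ are real homogeneous polynomials of degrees $M+2$ and $M$. These errors add when lenses of order $M$ are applied in succession.

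\emph{Removing the spin error.} Cut the lens at a marked time and move the initial piece to the end. Let $\Phi^{\mathrm{in}}$ and $R^{\mathrm{in}}$ be the maps of that piece, so that $\Phi^{\mathrm{in}}(z)=\rho_iz+O(|z|^2)$ and $R^{\mathrm{in}}(0)=1$. For either sign the new lens has the maps
\begin{equation}
\tilde\Phi=\Phi^{\mathrm{in}}\circ\Phi\circ(\Phi^{\mathrm{in}})^{-1},\qquad
\tilde R(\Phi^{\mathrm{in}}(z))=R^{\mathrm{in}}(\Phi(z))\,R(z)\,R^{\mathrm{in}}(z)^{-1}.
\end{equation}
It is again of order $M$, and its spin error is $\mathbf b_\pm(\rho_iz)$. The original lens followed by these three rearrangements thus has the spin error
\begin{equation}
\bar{\mathbf b}_\pm(z)=\mathbf b_\pm(z)+\sum_{i=1}^3\mathbf b_\pm(\rho_iz),
\end{equation}
which is unchanged under every substitution $z\to\rho_iz$.

Equation~(\ref{eq:cl}) is rotationally covariant. Rotating this fourfold lens in space by $\rho_i$ therefore changes its spin error to $\rho_i\bar{\mathbf b}_\pm(\rho_iz)=\rho_i\bar{\mathbf b}_\pm(z)$. We apply the fourfold lens and then its three rotated copies. Since $1+\rho_1+\rho_2+\rho_3=0$, the spin error of degree $M$ cancels for both signs.

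\emph{Removing the orbital error.} To this sixteenfold lens we add
\begin{equation}
\Delta W=\sum_{d_1+d_2+d_3=M+2}c_{\mathbf d}(\tau)\,y_1^{d_1}y_2^{d_2}y_3^{d_3}.
\end{equation}
This changes the orbits at order $|z|^{M+1}$ and $R_\pm$ only at order $|z|^{M+2}$. Write the linearized orbits as $A_i^\pm(\tau)y_{0i}+B_i^\pm(\tau)p_{0i}$. The linearized flow is symplectic and returns to the identity, so variation of constants gives
\begin{equation}
\Delta\mathcal A_\pm(z)=\sum_{\mathbf d}\int d\tau\,c_{\mathbf d}(\tau)\prod_i\big(A_i^\pm y_{0i}+B_i^\pm p_{0i}\big)^{d_i}.
\end{equation}
Any pair of homogeneous polynomials of degree $M+2$ can be obtained in this way, provided that for each $\mathbf d$ the functions
\begin{equation}\label{eq:products}
\prod_i(A_i^\pm)^{j_i}(B_i^\pm)^{d_i-j_i},\qquad 0\le j_i\le d_i,
\end{equation}
with both signs taken together, are linearly independent.

Independence may be checked in any basis of solutions. Choose the solutions that on $I_0$ equal $e^{i\omega_i\tau},e^{-i\omega_i\tau}$ for the upper sign and $e^{\omega_i\tau},e^{-\omega_i\tau}$ for the lower sign. On $I_0$ the products are $e^{i\omega\tau}$ and $e^{\omega\tau}$, with $\omega=\sum_i(2j_i-d_i)\omega_i$. Different $(j_1,j_2,j_3)$ give different $\omega$. A linear relation can therefore involve only the two products with $\omega=0$, if they exist, and it would make them equal at all times.

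The upper-sign product never vanishes, because the real and imaginary parts of each factor have a nonzero Wronskian. The lower-sign product does vanish somewhere, because every real solution is reversed by the first block. Thus no relation exists.

We can consequently choose smooth real $c_{\mathbf d}$, vanishing near the ends and the marked times, such that $\Delta\mathcal A_\pm$ cancels both orbital errors. The result is a lens of order $M+1$ that satisfies the induction hypothesis. This completes the construction.

Finally, we apply Eq.~(\ref{eq:packet}) to a lens of order $M$. The differential of the action with respect to the initial point is $\mathbf p(\tau_0)\cdot d\mathbf y(\tau_0)-\mathbf p_0\cdot d\mathbf y_0=O(|z|^{M+1})$. Also, $\Phi_\pm'=1+O(|z|^M)$, so $\Theta_\pm\varphi$ equals $\varphi+O(|z|^M)$ up to a sign that is constant near $z=0$. Displacing the center of a packet by $\Delta z$ changes it by $O(|\Delta z|/\epsilon)$. Hence, for small $z$,
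\begin{equation}\label{eq:return}
U_W\,\psi_z[u_\pm\chi\varphi]=e^{i\vartheta_\pm}\psi_z[u_\pm\chi\varphi]+O\big(\sqrt\epsilon+|z|^M/\epsilon\big),
\end{equation}
where the phases $\vartheta_\pm$ do not depend on $z$, $\chi$, or $\varphi$.

\subsubsection{Adding the chirped pulses coherently}

Set $v=\epsilon^{\delta/7}$ and fix a lens of order $M\ge11/\delta$, so that $v^M\le\epsilon^{3/2}$. Each cycle lasts $\tau_0/\epsilon$. For small $\epsilon$ the lens vanishes during the initial time $t_d=v/\epsilon$. In that interval of cycle $j=0,1,\dots,K-1$ we apply
\begin{equation}\label{eq:drive}
V=-\dot a(t)\,\frac{\ell(\epsilon\mathbf x)}{\epsilon},\qquad
a(t)=\frac\epsilon3\,g\Big(\frac t{t_d}\Big)\cos\Big(2t+\frac{\epsilon v}{2}t^2-j\vartheta\Big),\qquad \vartheta=\vartheta_+-\vartheta_- .
\end{equation}
From now on dots denote $t$ derivatives, and here $t$ is counted from the start of the cycle. The envelope $0\le g\le1$ is smooth, is supported in $(0,1)$, and equals one on $[\frac18,\frac78]$. The function $\ell$ is smooth and compactly supported, with $|\nabla\ell|\le1$ and $\ell(\mathbf y)=y_3$ for $|\mathbf y|\le1$.

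Near the origin, Eq.~(\ref{eq:drive}) is a homogeneous pulse whose frequency rises linearly from $2$ to $2+v^2$. For small $\epsilon$ the whole sequence is admissible, with $L\le C/\epsilon$. A gauge transformation that is trivial at both ends of the pulse turns its Hamiltonian into $H_0+a(t)\bm\alpha\cdot(\nabla\ell)(\epsilon\mathbf x)$.

We first treat the uniform Hamiltonian $H_0+a(t)\alpha_3$. Its interaction-picture propagator $S(t)$ is diagonal in momentum and obeys
\begin{equation}
i\dot S=\dot JS,\qquad J(t)=\int_0^ta(t')\,e^{iH_0t'}\alpha_3e^{-iH_0t'}dt' .
\end{equation}
Since $\int|a|\,dt\le v/3$, an integration by parts gives
\begin{equation}
S(t_d)=1-iJ(t_d)+O\big(v\sup_t|J(t)|\big).
\end{equation}
The diagonal and counter-rotating parts of $J$ are $O(\epsilon)$. With $h=\epsilon/v^3$ and $r=(2\lambda-2)/v^2$, the resonant part is
\begin{equation}
\frac v6\,e^{ij\vartheta}P_+\alpha_3P_-\int_0^{t/t_d}g(s)\,e^{i(rs-s^2/2)/h}ds+\mathrm{H.c.}
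\end{equation}
By van der Corput's lemma the integral is $O(\sqrt h)$ for all $t$. At $t=t_d$, stationary phase gives $\sqrt{2\pi h}\,e^{ir^2/2h-i\pi/4}[g(r)+O(h)]$ \cite{Stein}. Moreover, $h\le v$, and $u_+^\dagger\alpha_3u_-=\sigma_3+O(v)$ for $|\mathbf p|=O(v)$. For momenta with $\frac18\le r\le\frac78$ we obtain
\begin{equation}\label{eq:rot}
S(t_d)=e^{-i\gamma G_j}+O(v\gamma),\qquad
G_j=e^{i(\theta+j\vartheta)}u_+\sigma_3u_-^\dagger+\mathrm{H.c.},
\end{equation}
where $G_j^2=1$ and
\begin{equation}
\gamma=\frac16\sqrt{\frac{2\pi\epsilon}{v}},\qquad \theta(\mathbf p)=\frac{(2\lambda-2)^2}{2\epsilon v}-\frac\pi4 .
\end{equation}

Now fix a normalized Schwartz function $\varphi$ whose Fourier transform is supported in the unit ball. For $z$ in the region
\begin{equation}
\mathcal Z=\{|\mathbf y_0|\le v,\ \tfrac12v\le|\mathbf p_0|\le\tfrac34v\},
\end{equation}
define the normalized states
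\begin{equation}
\phi_-=u_-(\hat{\mathbf p})\chi\,\psi_z[\varphi],\qquad
\phi_+=e^{i\theta(\hat{\mathbf p})}u_+(\hat{\mathbf p})\sigma_3\chi\,\psi_z[\varphi],
\end{equation}
where $\hat{\mathbf p}$ is the momentum operator. They satisfy $P_\pm\phi_\pm=\phi_\pm$. Their momenta lie within $\sqrt\epsilon\ll v$ of $\mathbf p_0$, so Eq.~(\ref{eq:rot}) applies to them. The operator $G_j$ exchanges $e^{ij\vartheta_-}\phi_-$ and $e^{ij\vartheta_+}\phi_+$.

Up to $O(\sqrt\epsilon)$, both states are packets of the type appearing in Eq.~(\ref{eq:return}). Indeed, replacing $u_\pm(\hat{\mathbf p})$ by $u_\pm(\mathbf p_0)$ costs $O(\sqrt\epsilon)$. The derivatives of $\theta$ of order $k\geq1$ are $O(v^{3-k}/\epsilon)$, so its linear Taylor term at $\mathbf p_0$ shifts $\mathbf y_0$ by $O(v^2)$. In the profile variable $(\mathbf p-\mathbf p_0)/\sqrt\epsilon$, its derivatives of order $k\ge2$ are $O(v(\sqrt\epsilon/v)^{k-2})$. The profiles therefore stay in a bounded subset of Schwartz space, and
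\begin{equation}\label{eq:return2}
U_W\phi_\pm=e^{i\vartheta_\pm}\phi_\pm+O(\sqrt\epsilon).
\end{equation}

The spatial cutoff of the pulse causes no larger error. The states $\phi_\pm$ are supported in $|\mathbf y|\le1/2$ up to $O(\sqrt\epsilon)$. Since the Dirac equation has propagation speed one and $\epsilon t_d=v<1/2$, the cut-off and uniform pulses act identically on states with that support.

The propagator of one cycle is $U_W$ times the interaction-picture propagator of the pulse. By Eqs.~(\ref{eq:rot}) and (\ref{eq:return2}), cycle $j$ maps
\begin{equation}
\Psi_j=\cos(j\gamma)\,e^{ij\vartheta_-}\phi_--i\sin(j\gamma)\,e^{ij\vartheta_+}\phi_+
\end{equation}
to $\Psi_{j+1}$ with an error $O(v\gamma+\sqrt\epsilon)=O(\sqrt v\,\gamma)$, uniformly in $j$ and $z$. The exact evolution is unitary, so these errors at most add. For $K\gamma\le1$ and small $\epsilon$,
\begin{equation}
\|P_+U\phi_-\|\ge\sin(K\gamma)-C\sqrt v\,K\gamma\ge\tfrac12K\gamma .
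\end{equation}

The packets resolve the identity, $\int d^6z\,|\psi_z[\varphi]\rangle\langle\psi_z[\varphi]|=(2\pi\epsilon)^3$. It follows that
\begin{equation}
N\ge\int_{\mathcal Z}\frac{d^6z}{(2\pi\epsilon)^3}\,\|P_+U\phi_-\|^2,\qquad\text{and hence}\qquad n\ge c\,v^6(K\gamma)^2 .
\end{equation}
The factor $K^2$ now multiplies a fixed volume of phase space.

We take $K=\lfloor\min(\epsilon T/\tau_0,1/\gamma)\rfloor$ and leave the field off for the remaining time. Then $(K\gamma)^2\ge c\min(\epsilon^3T^2/v,1)\ge c\,\epsilon^3T^2$ for $T\le\epsilon^{-3/2}$. Since $cv^6\ge v^7=\epsilon^\delta$ for small $\epsilon$, statement (I) follows.

\subsection{Optimality of the refocused fields}

We next ask whether a different field can do better, and how much is gained over homogeneous chirped fields.

\subsubsection{Maximizing the particle yield}

A force of size $\epsilon$ needs a time $1/\epsilon$ to reverse a momentum of order $m$. This suggests that a pair can be brought back at most about $\epsilon T$ times. We prove (II) by turning this observation into a commutator estimate for the relative motion, following the methods of Kato \cite{Kato} and of interaction Morawetz inequalities \cite{CKSTT,PV}.

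Let $Q(t)=U(t)P_-U(t)^\dagger-P_-$. Since $P_+QUP_-=P_+UP_-$, we have $N\le\|Q(T)\|_2^2$. The equation of motion is
\begin{equation}
i\dot Q=[H,Q]+[V,P_-].
\end{equation}
We write momentum kernels in terms of $\mathbf p_{1,2}=\mathbf p\pm\mathbf q/2$, and put $\mathcal E=\lambda(\mathbf p_1)+\lambda(\mathbf p_2)$. The kernel of $V$ is $\hat V(\mathbf q,t)$.

As usual \cite{Ruijsenaars,Deckert}, we first subtract the instantaneous vacuum polarization $Q_1=Q_{+-}+Q_{+-}^\dagger$, where
\begin{equation}
Q_{+-}=-\hat V\,\frac{P_+(\mathbf p_1)P_-(\mathbf p_2)}{\mathcal E}=\hat V\,\mathbf q\cdot\mathbf X,\qquad
\mathbf X=\frac{P_+(\mathbf p_1)}{\mathcal E}\int_{-1/2}^{1/2}(\nabla P_-)(\mathbf p+s\mathbf q)\,ds\;P_-(\mathbf p_2).
\end{equation}
It satisfies $[H_0,Q_1]=-[V,P_-]$ and vanishes at $t=0$ and $t=T$. Duhamel's formula for $Q-Q_1$ gives
\begin{equation}\label{eq:duhamel}
Q(T)=-\int_0^TU(T,t)\big(\dot Q_1+i[V,Q_1]\big)U(t,T)\,dt .
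\end{equation}

In this subsection, $\lesssim$ allows a constant times a fixed power of $1+|\mathbf q|$. Only a fixed number of derivatives is used, so these powers are absolute. They will be absorbed by the decay in $\mathbf q$ implied by Eq.~(\ref{eq:adm}), and this is what fixes $k_0$. Differentiating $\mathbf X$ gives
\begin{equation}\label{eq:symbol}
|\partial_p^\nu\partial_q^{\nu'}\mathbf X|\lesssim\lambda(\mathbf p)^{-2-|\nu|}.
\end{equation}

In position space, $[V,\cdot]$ multiplies a kernel by $\mathcal V=V(\mathbf x)-V(\mathbf x')$. We have $|\mathcal V|\le\epsilon|\mathbf x-\mathbf x'|$, and $\mathbf x-\mathbf x'$ is conjugate to $\mathbf p$. Thus
\begin{equation}
\|[V,Q_1]\|_2\le\epsilon\|\nabla_pQ_1\|_2\le C\epsilon^2L^{3/2}.
\end{equation}
The part of $\dot Q_1$ with $|\mathbf p|\le2\epsilon^{1/3}$ has norm at most $C\epsilon^{3/2}L^{3/2}$, because this momentum ball has volume $O(\epsilon)$. Together these two terms contribute at most $C\epsilon^{3/2}TL^{3/2}$ to the norm of Eq.~(\ref{eq:duhamel}).

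For the rest it is enough to treat $\dot Q_{+-}$, since its adjoint makes a contribution of equal norm. We use a smooth partition into unit balls centered at $\mathbf q_0\in\mathbb Z^3$ and dyadic shells $|\mathbf p|\sim\mu\ge\epsilon^{1/3}$. Write $\mu_-=\min(\mu,1)$ and $\mu_+=\max(\mu,1)$. The function $\mathcal E$ is even and convex in $\mathbf p$, and $\lambda''\ge\lambda^{-3}$ as a matrix. On each shell, therefore,
\begin{equation}\label{eq:velocity}
\mu_-\lesssim|\nabla_p\mathcal E|,\qquad |\partial_p^\nu\partial_q^{\nu'}\nabla_p\mathcal E|\lesssim\mu_-\,\mu^{-|\nu|}.
\end{equation}
We can thus subdivide each piece into $\lesssim1$ boxes, on each of which one Cartesian component of $\nabla_p\mathcal E$ has a fixed sign and modulus $\gtrsim\mu_-$. The cutoff $\eta$ of a box can be chosen with $|\partial_p^\nu\partial_q^{\nu'}\eta|\lesssim\mu^{-|\nu|}$.

Fix a box, call the chosen momentum component $p_\parallel$, and let $X$ be $\eta$ times one component of $\mathbf X$. We regard $X$ as a vector in the space of $4\times4$ matrices with the trace inner product. Define an operator $\mathcal M$ on Hilbert-Schmidt kernels, acting in $p_\parallel$ at fixed $\mathbf p_\perp$ and $\mathbf q$, by
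\begin{equation}
\mathcal M(p_\parallel,p_\parallel')=\mathrm{p.v.}\,\frac{|X(p_\parallel)\rangle\langle X(p_\parallel')|}{i[\mathcal E(p_\parallel)-\mathcal E(p_\parallel')]}
\equiv\mathrm{p.v.}\,\frac{\mathcal F(p_\parallel,p_\parallel',\mathbf p_\perp,\mathbf q)}{p_\parallel-p_\parallel'} .
\end{equation}
The operator $\mathcal L_0=[H_0,\cdot]$ satisfies $\mathcal L_0X=\mathcal EX$. For every Hilbert-Schmidt kernel $Y$ we therefore have
\begin{equation}\label{eq:flux}
\langle Y,i[\mathcal L_0,\mathcal M]Y\rangle=\int d^3q\,d^2p_\perp\Big|\int dp_\parallel\,\mathrm{tr}(X^\dagger Y)\Big|^2\equiv\mathcal J[Y].
\end{equation}

By Eqs.~(\ref{eq:symbol}) and (\ref{eq:velocity}), $\mathcal F$ is a smooth bump of size $\lesssim\mu_+^{-4}\mu_-^{-1}$. Its scale is $\mu$ in the $p$ variables and $1$ in $\mathbf q$. Its Fourier transform in all seven variables thus obeys
\begin{equation}
\int|\hat{\mathcal F}(\zeta)|\,d\zeta\lesssim\frac{1}{\mu_+^4\mu_-},\qquad
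\int|\zeta||\hat{\mathcal F}(\zeta)|\,d\zeta\lesssim\frac{1}{\mu_+^4\mu_-^2}.
\end{equation}
Insert this Fourier representation into $\mathcal M$. The exponentials translate $\mathbf x$ and $\mathbf x'$ by $O(|\zeta|)$, so their commutators with $\mathcal V$ have norm $O(\epsilon|\zeta|)$. The kernel $\mathrm{p.v.}\,(p_\parallel-p_\parallel')^{-1}$ acts as a constant multiple of $\mathrm{sgn}(x_\parallel-x_\parallel')$. It commutes with $\mathcal V$, as do the matrices $\hat{\mathcal F}(\zeta)$. Hence
\begin{equation}\label{eq:M}
\|\mathcal M\|\lesssim\frac1{\mu_+^4\mu_-},\qquad \|[\mathcal V,\mathcal M]\|\lesssim\frac{\epsilon}{\mu_+^4\mu_-^2}.
\end{equation}

To estimate the norm of Eq.~(\ref{eq:duhamel}), we pair it with an arbitrary $Y_T$ with $\|Y_T\|_2=1$. Put $Y(t)=U(t,T)Y_TU(T,t)$. Then $\|Y(t)\|_2=1$ and $i\dot Y=(\mathcal L_0+\mathcal V)Y$. Integrating the time derivative of $\langle Y,\mathcal MY\rangle$, and using Eqs.~(\ref{eq:flux}) and (\ref{eq:M}) with $\epsilon T\ge1$, we find
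\begin{equation}
\int_0^T\mathcal J[Y(t)]\,dt\lesssim\frac{\epsilon T}{\mu_+^4\mu_-^2}.
\end{equation}

We now apply the Cauchy-Schwarz inequality in $t$, $\mathbf q$, and $\mathbf p_\perp$, the last of which ranges over an area $O(\mu^2)$. The contribution of the box to $\int\langle Y,\dot Q_{+-}\rangle dt$ has modulus
\begin{equation}
\lesssim\mu\,\frac{\sqrt{\epsilon T}}{\mu_+^2\mu_-}
\Big(\int_0^Tdt\int_{|\mathbf q-\mathbf q_0|\le1}d^3q\,|\mathbf q\,\partial_t\hat V|^2\Big)^{1/2}
\lesssim\frac{\epsilon^{3/2}TL^{3/2}}{\mu_+(1+|\mathbf q_0|)^{k_0-1}} .
\end{equation}
Here we used $\mu=\mu_+\mu_-$, Eq.~(\ref{eq:adm}), and Plancherel's theorem. The sum over $\mathbf q_0$ converges for large $k_0$. The sum of $1/\mu_+$ over the shells is at most $C\ln(1/\epsilon)$. Therefore
\begin{equation}
\sqrt N\le\|Q(T)\|_2\le C\epsilon^{3/2}TL^{3/2}\ln(1/\epsilon),
\end{equation}
which proves (II).

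Since $\delta$ in (I) is arbitrary, the two bounds match. For $\epsilon\to0$ with $\epsilon T\to\infty$ and $T\le\epsilon^{-3/2}$, the supremum of the density over all admissible fields is
\begin{equation}\label{eq:opt}
n^{\max}=\epsilon^{3+o(1)}T^2 .
\end{equation}

\subsubsection{Maximizing the enhancement factor}

The enhancement factor in Ref.~\cite{Li} is measured against a chirp-free pulse. We use a stricter reference, namely the best homogeneous linearly polarized pulse of any chirp. Lowest-order perturbation theory suggests that its density is $O(\epsilon^2T)$. A nonperturbative argument is needed, however, because $\epsilon T\gg1$. We obtain (III) by continuing in the transverse energy, an idea related to the local sum rules for one-dimensional Schr\"odinger operators \cite{DK,Killip}.

Let $s=1+\mathbf p_\perp^2$, $k=p_\parallel-eA(t)$ with $E=-\dot A$, and $\lambda=\sqrt{s+k^2}$. The quantum Vlasov equation \cite{Schmidt} is equivalent to
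\begin{equation}\label{eq:qve}
\dot c_-=-\Gamma c_+,\qquad \dot c_+=2i\lambda c_++\Gamma c_-,\qquad \Gamma=\frac{eE\sqrt s}{2\lambda^2},
\end{equation}
with $c_-(0)=1$ and $c_+(0)=0$. The final distribution and density are
\begin{equation}
f=|c_+(T)|^2=1-|c_-(T)|^2,\qquad n_{\mathrm{hom}}=\frac1{4\pi^2}\int dp_\parallel\int_1^\infty f\,ds .
\end{equation}

Fix $p_\parallel$ and $s_*\ge1$, and put
\begin{equation}
\lambda_*=\sqrt{s_*+k^2},\qquad I=\int_0^T\frac{(eE)^2}{\lambda_*^3}\,dt\le\epsilon^2T\le1 .
\end{equation}
The solution of Eq.~(\ref{eq:qve}) is analytic in $s$ on the half disk $|s-\frac32s_*|\le s_*$, $\mathrm{Im}\,s\ge0$. There we have
\begin{equation}
\mathrm{Im}\,\lambda\ge\frac{c\,\mathrm{Im}\,s}{\lambda_*},\qquad
|\Gamma|\le\frac{C|eE|\sqrt{s_*}}{\lambda_*^2},\qquad
|\mathrm{Im}\,\Gamma|\le\frac{C|eE|\,\mathrm{Im}\,s}{\sqrt{s_*}\,\lambda_*^2}.
\end{equation}
Consequently,
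\begin{equation}
\frac{d}{dt}\big(|c_+|^2+|c_-|^2\big)\le-4\,\mathrm{Im}\,\lambda\,|c_+|^2+4|\mathrm{Im}\,\Gamma||c_+c_-|\le\frac{C(eE)^2}{\lambda_*^3}|c_-|^2 ,
\end{equation}
and Gronwall's inequality gives $|c_-|\le1+C_1I$ throughout the half disk.

At the interior point $s_0=(3+i)s_*/2$ we also have $\int|\Gamma|^2/\mathrm{Im}\,\lambda\,dt\le CI$. Integrating
\begin{equation}
\frac{d}{dt}|c_+|^2\le-2\,\mathrm{Im}\,\lambda\,|c_+|^2+\frac{|\Gamma c_-|^2}{2\,\mathrm{Im}\,\lambda}
\end{equation}
shows that $\int\mathrm{Im}\,\lambda\,|c_+|^2dt\le CI$ at this point. The Cauchy-Schwarz inequality then gives $|1-c_-(T)|\le\int|\Gamma c_+|\,dt\le CI$.

The function $1+C_1I-\mathrm{Re}\,c_-(T)$ is therefore harmonic and nonnegative on the half disk, and it is at most $CI$ at $s_0$. On the real axis it is at least $f/2$. By scaling, the Poisson kernel of $s_0$ is at least $c/s_*$ on $[s_*,2s_*]$. It follows that $\int_{s_*}^{2s_*}f\,ds\le Cs_*I$. Since $\int\lambda_*^{-3}dp_\parallel=2/s_*$, each dyadic interval of $s$ contributes at most $C\epsilon^2T$ to $n_{\mathrm{hom}}$.

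For large real $s$, one integration by parts in the Duhamel formula for $c_+$ gives
\begin{equation}
|c_+(T)|\le\int_0^T\Big|\frac{d}{dt}\frac{\Gamma c_-}{2\lambda}\Big|dt\le C\Omega\epsilon\int_0^T\frac{dt}{\lambda^2}.
\end{equation}
By Minkowski's inequality, the region $s\ge s_1$ contributes at most $C(\Omega\epsilon T)^2/\sqrt{s_1}$. This equals $C\epsilon^2T$ for $s_1=\Omega^4T^2$. There are $O(\ln(\Omega T))$ dyadic intervals below $s_1$, which proves (III).

Statement (III) covers the Gaussian, frequency-modulated, linear, quadratic, and sinusoidal chirps of Ref.~\cite{Li}, with smoothly truncated envelopes, as well as every other chirp. The homogeneous field may even use much higher frequencies than the refocused one, because $\Omega$ enters only through a logarithm.

Let $n_{\mathrm{hom}}^{\max}$ be the supremum over these pulses, with $\Omega$ bounded by any fixed power of $1/\epsilon$. In the range of Eq.~(\ref{eq:opt}), at equal peak strength and duration,
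\begin{equation}\label{eq:gain}
\frac{n^{\max}}{n_{\mathrm{hom}}^{\max}}\ge\epsilon^{1+o(1)}T .
\end{equation}
This guaranteed gain is largest at $T=\epsilon^{-3/2}$, where it is $(E_{\mathrm{cr}}/E_0)^{1/2-o(1)}$. It comes on top of any gain that the best homogeneous chirp has over a chirp-free pulse.

\section{Conclusion and outlook}
\label{sec:four}

In summary, we constructed electrostatic lenses that refocus relativistic electrons and positrons simultaneously, with orbital and spin errors removed to any prescribed order. When these lenses alternate with linearly chirped pulses, the total number of pairs grows quadratically with the number of pulses. A matching upper bound shows that, with the mass restored, the optimal density is
\begin{equation}
n^{\max}=\frac{(eE_0)^3T^2}{m}\Big(\frac{E_0}{E_{\mathrm{cr}}}\Big)^{o(1)},\qquad
\frac{E_{\mathrm{cr}}}{E_0}\ll mT\le\Big(\frac{E_{\mathrm{cr}}}{E_0}\Big)^{3/2}.
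\end{equation}
Homogeneous linearly polarized pulses are limited to growth linear in $T$, up to a logarithm, whatever their chirp. In particular, the shortest time needed to reach the density $\epsilon^{o(1)}m^3$ is $\epsilon^{-3/2+o(1)}/m$, whereas such pulses need at least $\epsilon^{-2+o(1)}/m$. Spatial structure thus changes the power law of the optimal yield.

These are asymptotic results. The constants have not been optimized, and our lens becomes sixteen times longer with each order of correction. We therefore claim no numerical gain at the particular values $E_0=0.1E_{\mathrm{cr}}$ and pulse width $20/m$ used in Ref.~\cite{Li}. Our pulses need frequencies just above $2m$, the region to which that work also attributes the success of its best chirp. As in the homogeneous model, the field is prescribed and must be sustained externally. Backreaction, radiation, and interactions between the particles are neglected, and in practice they will limit the number of coherent cycles.

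Natural next steps are to optimize short, low-order lenses numerically, to extend the upper bound to magnetic fields, and to determine whether refocusing can be realized with source-free laser beams.

\end{document}
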